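\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,23cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\bk}{\bar{\mathbf{k}}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\link}[2]{\stackrel{#1\;#2}{\dashrightarrow}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
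\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title[Cremona group over $\F_2$]{Generating the plane Cremona group over $\F_2$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The plane Cremona group $\Bir_\k(\P^2)$ consists of the birational self-maps of the projective plane with coefficients in a field $\k$. When $\k$ is algebraically closed, the linear maps and one quadratic involution generate it, by the theorem of Noether and Castelnuovo. When $\k$ is only perfect, Iskovskikh \cite{Isk} factorized its elements into Sarkisov links and listed the possible types of links. For $\k=\F_2$, Schneider \cite{Sch} turned this list into a generating set made of three infinite families and finitely many further maps. This paper gives a short proof of her theorem in which every step can be checked by hand.

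From now on $\k=\F_2$. Let $J_1\simeq\PGL_2(\k(t))\rtimes\PGL_2(\k)$ be the group of birational maps preserving the pencil of lines $[x:y:z]\mapsto[y:z]$. The other two families come from two pencils of conics $[F_0:F_1]$, indexed by $i\in\{2,4\}$:
\[
\begin{array}{c|ccc}\toprule
i&F_0&F_1&a(u,v)\\\midrule
2&xy+y^2&x^2+xz+z^2&(tu+v)/(tu^2+v^2)\\
4&xz+y^2&x^2+xy+z^2&(u+tv)/(tu^2+v^2)\\\bottomrule
\end{array}
\]
With $t=F_1/F_0$ and $[u:v]\in\P^1(\k(t))$, put
\[
\chi_{i,[u:v]}\colon[x:y:z]\mapsto[x:y+u\,a(u,v)\,x:z+v\,a(u,v)\,x].
\]
We denote by $H$ the group generated by $\Aut_\k(\P^2)$, $J_1$ and all the $\chi_{i,[u:v]}$.

\begin{theorem}\label{thm:main}
The group $\Bir_{\F_2}(\P^2)$ is generated by $H$ and at most $108$ further maps, all of which are involutions. Moreover, $\Bir_{\F_2}(\P^2)$ is generated by involutions.
\end{theorem}

With $111$ further maps, this is \cite[Theorem~1.7]{Sch}. Two of those $111$ maps are generators of $\Aut_\k(\P^2)$, and a third lies in $H$ by Lemma~\ref{lem:large}.

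\bigskip

We start, as \cite{Sch} does, from Iskovskikh's classification, which is recalled in Section~\ref{sec:prelim}. There are then three things to do.

Section~\ref{sec:conics} shows that links between conic bundles contribute nothing outside $H$. In \cite{Sch} this goes through double sections, an inseparable base change, interpolation, and the resolution of the resulting singular curves. We use two reflections of a quadratic form instead. One comes from writing a polynomial as $tu^2+v^2$, the other from a dimension count.

Section~\ref{sec:points} bounds the number of links between del Pezzo surfaces. In \cite{Sch} their centers are enumerated by computer, in fields as large as $\F_{2^{30}}$. The theorem needs only upper bounds, so we never have to certify that a point is in general position, and it is enough to count orbits of small groups. Our bounds agree with the exact values of \cite[Theorem~1.2]{Sch}; we do not reprove that they are attained.

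Section~\ref{sec:maps} replaces these links by involutions. For the symmetric links resolved by a cubic surface, \cite{Sch} does so by exhibiting quintic maps, one for each center found by the computer. We show that these cubic surfaces have a rational Eckardt point, which supplies the involution.

\bigskip

Generation by involutions was extended to all perfect fields by Lamy and Schneider \cite{LS}, and to arbitrary fields in \cite{BFSZ}. The proof in \cite{LS} does not count generators, and over $\F_2$ it relies on the computations of \cite{Sch} just mentioned. We borrow several ideas from these works, but none of their lemmas. The induction on the degree in Section~\ref{sec:conics}, with the line $x=0$ as its target, follows the plan of \cite{Sch}. From \cite{LS} come the use of orthogonal reflections for pencils of conics, the idea of simplifying a link by blowing up one more point, and the use of a Geiser involution for the link in Lemma~\ref{lem:25}. The choice of a short vector in Section~\ref{sec:conics} is a polynomial version of Thue's pigeonhole argument.

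\section{Preliminaries}\label{sec:prelim}

Surfaces are smooth and projective. Surfaces and maps are defined over $\k$, and $\Phi$ denotes the action of Frobenius on $\bk$-points. A \emph{point of degree $a$} is a $\Phi$-orbit of $a$ geometric points, its \emph{components} $p_j=\Phi^j(p_0)$. A point of a del Pezzo surface $X$ is \emph{general} if its blow-up is del Pezzo. In that case every curve $D\subset X_{\bk}$ contains fewer than $-K_X\cdot D$ of its components. A divisor class and its pull-backs are denoted by the same letter.

\subsection{Sarkisov links}

We write $X_d$ for a rational del Pezzo surface of degree $d$ and Picard rank $1$. The surface $X_8$ is a quadric in $\P^3$. Let $h$ be the class of its plane sections, and $L$ the class of a line in $\P^2$. We write $C_5$ for the blow-up of $\P^2$ at a general point of degree $4$, and $C_6$ for the blow-up of $X_8$ at a general point of degree $2$. If $E$ is the exceptional divisor, these are conic bundles with fiber class $2L-E$ and $h-E$, respectively.

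A link $X\link ab X'$ is the blow-up $Z\to X$ of a general point of degree $a$, its \emph{center}, followed by the other extremal contraction $Z\to X'$, which blows down onto a point of degree $b$. We call $Z$ the \emph{resolution} of the link. The center determines the link up to an isomorphism of the target.

An \emph{elementary transformation of degree $n$} of a conic bundle blows up a point of degree $n$ whose components lie on $n$ distinct smooth fibers, and then contracts these fibers.

\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{Isk}; see also \cite[Theorem 2.4]{LS}}]\label{thm:sarkisov}
The rational Mori fiber spaces of dimension $2$ are $\P^2$, the surfaces $X_8$, $X_6$, $X_5$, the conic bundles $C_5$, $C_6$, and the Hirzebruch surfaces. Every birational map between them is a composition of isomorphisms, of the following links, and of their inverses:
\begin{enumerate}
\item the blow-up of a rational point of $\P^2$, the blow-ups $C_5\to\P^2$ and $C_6\to X_8$, and the change of ruling on $\P^1\times\P^1$;
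\item elementary transformations between two Hirzebruch surfaces, two surfaces $C_5$, or two surfaces $C_6$;
\item $X_8\link12\P^2$, $X_5\link15\P^2$ and $X_6\link13X_8$;
\item $\P^2\link33\P^2$, $X_8\link44X_8$ and $X_6\link22X_6$;
\item $X_5\link25X_8$;
\item $\P^2\link aa\P^2$ for $a=6,7,8$; $X_8\link aaX_8$ for $a=6,7$; $X_6\link aaX_6$ for $a=3,4,5$; and $X_5\link aaX_5$ for $a=3,4$.
\end{enumerate}
\end{theorem}

The inverses of the links in (3) contract, respectively, the line through two points, the conic through five points, and the plane section through three points. Hence, if $e$ is the exceptional curve over the rational center, these three links are given by
\begin{equation}\label{eq:systems}
L=h-e,\qquad L=-K_{X_5}-2e,\qquad h=-K_{X_6}-2e.
\end{equation}

\begin{remark}\label{rem:points}
The exceptional divisor over a point of degree at least $2$ has no rational point, since its components are disjoint and conjugate. So a link in (3) is a local isomorphism at every rational point other than its center, and its target has two more rational points than its source. Thus $X_8$ and $X_5$ have five rational points, and $X_6$ has three.
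\end{remark}

We also use two classical facts on del Pezzo surfaces; see \cite{Dem}, and \cite{DM} for separability in characteristic $2$. In degree $4$ (respectively $3$), at most two (respectively three) lines pass through a point, and a rational point on no line is general. In degree $2$ (respectively $1$), the double cover given by $|-K|$ (respectively $|-2K|$) is separable. Its deck transformation, the Geiser (respectively Bertini) involution, acts as $-1$ on $K^\perp$.

\begin{lemma}\label{lem:factor}
Let $\psi\colon C\rat C'$ be a birational map between Mori conic bundles over $\P^1$ that sends fibers to fibers. Then $\psi$ is a composition of elementary transformations and an isomorphism, where each elementary transformation is centered over a point of $\P^1$ above which $\psi$ has a base point.
\end{lemma}

\begin{proof}
This is standard. If $\psi$ is a morphism, it is an isomorphism, as both Picard ranks are $2$. Otherwise let $W$ be its minimal resolution. Then $W\to C'$ contracts an orbit $D$ of disjoint $(-1)$-curves that is not contracted in $C$. The fibers of $C$ over closed points are irreducible over $\k$, so $D$ is the strict transform of a whole fiber. This fiber is smooth, because two $(-1)$-curves that meet cannot be separated by blow-ups and remain $(-1)$-curves. So exactly one point on each of its components is blown up in $W$. Let $\eps$ be the elementary transformation centered at these points. Contracting $D$ in $W$ gives a resolution of $\psi\eps^{-1}$, and we conclude by induction.
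\end{proof}

\subsection{Minimal del Pezzo surfaces}\label{sec:models}

A form over $\k$ of a split del Pezzo surface is obtained by composing the squaring of coordinates with an automorphism $\sigma$. By Lang's theorem \cite{Lang}, the form depends only on the conjugacy class of $\sigma$ in the group of components of the automorphism group. This group is $\Z/2$ for the quadric, $\Sym_3\times\Z/2$ in degree $6$, and $\Sym_5$ in degree $5$. Picard rank $1$ singles out the class of elements of order $2$, $6$ and $5$, respectively. So each $X_d$ is unique. We use the following models, in which $\Phi$ is $\sigma$ composed with squaring, and $\sigma\in\Aut_\k(X_d)$.

\begin{itemize}
\item $X_8$ is $\P^1\times\P^1$, with $\sigma(x,y)=(y,x)$. An element $A\in\PGL_2(\F_4)$ acts by $(x,y)\mapsto(Ax,\bar Ay)$, where the bar is conjugation in $\F_4$. With $\sigma$, these maps generate a subgroup of order $120$ of $\Aut_\k(X_8)$.
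\item $X_6$ is the closure in $(\P^1)^3$ of the torus $T=\{xyz=1\}$, with $\sigma(x,y,z)=(y^{-1},z^{-1},x^{-1})$. The complement of $T$ is the hexagon of lines, which $\Phi$ rotates by one step.
\item In $X_5$, the complement of the ten lines is $\{xy(1+x)(1+y)(1+x+y)\neq0\}\subset\A^2$, and $\sigma$ is the Lyness map $(x,y)\mapsto(y,(1+y)/x)$, of order $5$.
\end{itemize}

\subsection{Standard markings}

A \emph{marking} of a surface $X$ is a birational map $\phi\colon X\rat\P^2$. Two markings $\phi,\phi'$ are \emph{equivalent} if $\phi'\phi^{-1}\in H$. A \emph{pencil of $\phi$} is the pull-back of the pencil of lines through a rational point.

\begin{lemma}\label{lem:pencils}
Let $R$ and $R'$ be the classes of a pencil of $\phi$ and a pencil of $\phi'$, on a blow-up of $X$ where both are free of base points. If $R\cdot R'\leq1$, then $\phi$ and $\phi'$ are equivalent.
\end{lemma}

\begin{proof}
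If $R\cdot R'=0$, the pencils coincide, so $\phi'\phi^{-1}$ lies in $J_1$ up to linear maps on both sides. If $R\cdot R'=1$, rational functions $r,r'$ defining the two pencils generate $\k(X)$. Then $[r:r':1]$ is a marking that shares one pencil with $\phi$ and another with $\phi'$.
\end{proof}

\begin{definition}
The \emph{standard markings} of a rational Mori fiber space are:
\begin{itemize}
\item for $\P^2$, the automorphisms;
\item for $X_8$, $X_5$ and $X_6$, the links centered at a rational point, followed by a standard marking of the target;
\item for $C_5$ and $C_6$, the extremal contraction onto $\P^2$ or $X_8$, followed by a standard marking of the target;
\item for a Hirzebruch surface, the markings that have the given ruling as a pencil.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:standard}
Any two standard markings of a Mori fiber space are equivalent.
\end{lemma}

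\begin{proof}
This is clear for $\P^2$ and for Hirzebruch surfaces, and the cases $C_5$, $C_6$ follow from the cases $\P^2$, $X_8$. We treat $X_8$, $X_5$, $X_6$ in this order. It suffices to compare markings coming from two distinct rational points, with exceptional curves $e$ and $e'$. We find pencils using \eqref{eq:systems} and Remark~\ref{rem:points}, and apply Lemma~\ref{lem:pencils}.

On $X_8$, both markings have the pencil $h-e-e'$. On $X_5$, they have the pencils $-K-2e-e'$ and $-K-e-2e'$, whose product is $5-2-2=1$. On $X_6$, let $e''$ be the exceptional curve over the third rational point. For suitable standard markings of $X_8$ we get the pencils $-K-2e-e'-e''$ and $-K-e-2e'-e''$, whose product is $6-2-2-1=1$.
\end{proof}

We call a birational map $\psi\colon X\rat X'$ between rational Mori fiber spaces \emph{negligible} if $\phi'\psi\phi^{-1}\in H$ for standard markings $\phi$ of $X$ and $\phi'$ of $X'$. By Lemma~\ref{lem:standard} the choice of markings is irrelevant, so compositions and inverses of negligible maps are negligible. By construction, the following are negligible: isomorphisms of Mori fiber spaces, elementary transformations of Hirzebruch surfaces, and the links in (1) and (3) of Theorem~\ref{thm:sarkisov}. (On $\P^1\times\P^1$, the marking $(x,y)\mapsto[x:y:1]$ is standard for both rulings.)

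\section{Maps preserving a pencil of conics}\label{sec:conics}

There is only one surface $C_5$. Indeed, given two general points of degree $4$ in $\P^2$, the projective transformation with $p_j\mapsto p_j'$ commutes with $\Phi$. There is also only one $C_6$. Indeed, the points of degree $2$ of $X_8$ are the orbits of the $(x,\bar y)$ with $x\neq y$ in $\P^1(\F_4)$, and $\PGL_2(\F_4)$ is transitive on such pairs.

We may therefore use the pencils of the introduction. For $i=4$, the base points are the $[1:\xi:\xi^2]$ with $\xi^4+\xi+1=0$, and blowing them up gives $C=C_5$. For $i=2$, they are the $[1:0:\omega]$ and $[1:1:\omega]$ with $\omega^2+\omega+1=0$. Blowing them up and contracting the line $y=0$, which lies over $t=\infty$, gives $C=C_6$. In both cases the resulting marking of $C$ is standard, and the part of $C$ over the affine $t$-line is
\[
\{Q=0\}\subset\P^2\times\A^1,\qquad Q=tF_0+F_1.
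\]
We have $Q(w)\neq0$ for every nonzero $w\in\k[t]^3$. Otherwise $C$ would have a section, which would distinguish the two components of a singular fiber, although they are conjugate.

Let $B(p,w)=Q(p+w)+Q(p)+Q(w)$ be the polar form. For nonzero $w\in\k[t]^3$, the reflection
\[
\tau_w(p)=p+\frac{B(p,w)}{Q(w)}\,w
\]
preserves $Q$, and its square is the identity. It defines a birational map of $C$ over $\P^1$, which is an isomorphism over $\A^1\setminus\{Q(w)=0\}$. For $w=(0,u,v)$ and $p=(x,y,z)$ we find $Q(w)=tu^2+v^2$ and $B(p,w)/Q(w)=a(u,v)\,x$. Hence
\begin{equation}\label{eq:chi}
\tau_{(0,u,v)}=\chi_{i,[u:v]}.
\end{equation}

\begin{proposition}\label{prop:conic}
Every birational map $C_5\rat C_5$ or $C_6\rat C_6$ that sends fibers to fibers is negligible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor} it suffices to treat an elementary transformation $\eps$ of $C$. We use induction on its degree $n$.

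Let $n=1$. Let $Z\to C$ be the blow-up of the center, with exceptional curve $e$, and let $f$ be the fiber class. By Remark~\ref{rem:points}, the center is not on the exceptional divisor of $C_5\to\P^2$ or $C_6\to X_8$. For $C_5$, the class $-K_Z-f=L-e$ is a pencil of a standard marking. For $C_6$, the class $-K_Z-f=h-e$ defines a standard marking. The same statements hold for the target of $\eps$, with the same class $-K_Z-f$. So $\eps$ is negligible by Lemma~\ref{lem:pencils}.

Let $n\geq2$. By induction and Lemma~\ref{lem:factor}, we know the following.
\begin{itemize}
\item[$(*)$] A birational map sending fibers to fibers is negligible if all its base points lie over points of $\P^1$ of degree less than $n$.
\end{itemize}
The center $P$ of $\eps$ lies over an irreducible polynomial $m\in\k[t]$ of degree $n$. It is a rational point of the smooth conic $Q=0$ over the field $\kappa=\k[t]/(m)$.

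\smallskip
\emph{Step 1: one elementary transformation over $m$ is negligible.}
Separating odd and even monomials, write $m=tu^2+v^2$, and put $w_0=(0,u,v)$. Then $Q(w_0)=m$. So $w_0$ is nonzero modulo $m$ and defines a $\kappa$-point $P_0$ of the conic. Let $\eps_0$ be the elementary transformation centered at $P_0$.

As the conic is smooth, the linear form $B(\cdot,w_0)$ is nonzero modulo $m$. So over the local ring $\k[t]_{(m)}$ there is a basis $w_0,w_1,w_2$ with $B(w_1,w_0)=1$ and $B(w_2,w_0)=0$. In the corresponding coordinates,
\[
Q=ma^2+ab+q(b,c),\qquad \tau_{w_0}[a:b:c]=[ma+b:mb:mc],
\]
where $q$ is a quadratic form. The coefficient of $c^2$ in $q$ is a unit, since the conic does not contain the line $b=0$. Thus $b\neq0$ at all points of the fiber other than $P_0$. At these points $\tau_{w_0}$ is defined, and it sends them to $P_0$.

Near $P_0$ we set $a=1$. Then $m=b+q(b,c)$, so $b,c$ are local parameters on $C$, and $\tau_{w_0}=[q:mb:mc]$. The leading terms $q$, $b^2$, $bc$ of these three functions span the quadratic forms in $b,c$ over $\kappa$. So the base ideal is $(b,c)^2$, and blowing up $P_0$ resolves $\tau_{w_0}$ along this fiber. The resulting morphism contracts the strict transform of the fiber. Hence $\tau_{w_0}\eps_0^{-1}$ has base points only over $t=\infty$, and is negligible by $(*)$. Since $\tau_{w_0}$ is negligible by \eqref{eq:chi}, so is $\eps_0$.

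\smallskip
\emph{Step 2: a reflection of small degree moves $P_0$ to $P$.}
We may assume $P\neq P_0$. Reduction modulo $m$, followed by an equation of the line through $P$ and $P_0$, is a $\k$-linear map $\k[t]^3\to\kappa$. We claim that its kernel contains a vector $w\neq0$ with $\deg Q(w)<n$. It is enough to find a subspace of dimension greater than $n$ on which $\deg Q<n$.
\begin{itemize}
\item If $n\neq3$, take the vectors of degree at most $d=\lfloor n/3\rfloor$. The dimension is $3d+3>n$, and $\deg Q\leq2d+1<n$.
\item If $n=3$, take the span of $\k^3$ and $(0,0,t)$. The dimension is $4$, and $\deg Q\leq 2$ because $F_0$ has no term in $z^2$.
\end{itemize}
By $(*)$, the map $\tau_w$ is negligible. As $m$ does not divide $Q(w)$, it is an isomorphism near the fiber over $m$. On this fiber it exchanges the two points in which a line through $w$ meets the conic, so it sends $P_0$ to $P$. Therefore $\eps\tau_w\eps_0^{-1}$ has base points only over $\infty$ and over the zeros of $Q(w)$. It is negligible by $(*)$, and hence so is $\eps$.
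\end{proof}

\section{General points on minimal del Pezzo surfaces}\label{sec:points}

A \emph{class} of points on $X$ is an orbit under $\Aut_\k(X)$.

\begin{proposition}\label{prop:count}
The number of classes of general points of degree $a$ on $X$ is at most $N$, where:
\[
\begin{array}{c|ccc|cc|ccc|ccc}\toprule
X&\multicolumn{3}{c|}{\P^2}&\multicolumn{2}{c|}{X_8}&\multicolumn{3}{c|}{X_5}&\multicolumn{3}{c}{X_6}\\\midrule
a&6&7&8&6&7&2&3&4&3&4&5\\
N&2&10&38&5&18&2&4&12&2&4&11\\\bottomrule
\end{array}
\]
These bounds add up to $108$.
\end{proposition}

We prove this one surface at a time.

\subsection{Points on $\P^2$}

The $\k$-irreducible curves of degree at most $2$ are $7$ lines and $28$ smooth conics, each isomorphic to $\P^1$, and $7$ pairs of conjugate lines over $\F_4$. By B\'ezout's theorem, a point of degree $a\geq6$ lies on at most one of them. A general point lies on none. Counting points of degree $a$ gives:
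\[
\begin{array}{c|cccc}\toprule
a&\text{on }\P^2&\text{on }\P^1&\text{on a pair}&\text{on none of the curves}\\\midrule
6&679&9&20&679-35\cdot9-7\cdot20=224\\
7&2358&18&0&2358-35\cdot18=1728\\
8&8190&30&60&8190-35\cdot30-7\cdot60=6720\\\bottomrule
\end{array}
\]

The group $\PGL_3(\k)$ has order $168$. The fixed locus of a nontrivial element consists of at most one line and at most three isolated points. So for a point $p$ counted in the last column, an element $g$ is determined by $g(p_0)$. As $g$ commutes with $\Phi$, the stabilizer of $p$ embeds into $\Z/a$.

\emph{No involution stabilizes a general point of degree $6$ or $8$.} Indeed, the $21$ involutions are conjugate to $[x:y:z]\mapsto[x+z:y:z]$, which fixes the four forms $x^2+xz$, $y^2$, $yz$, $z^2$. So some invariant conic passes through $p_0,p_1,p_2$. It also contains their images, which would be three further components.

We also use that, by Lang's theorem, the solutions of $\Phi^j(p)=g(p)$ in $\P^r$ are projectively equivalent to $\P^r(\F_{2^j})$, for every projective transformation $g$.

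\smallskip
\emph{Degree $6$.} The stabilizer of a general point has order $1$ or $3$, so its class has $168$ or $56$ elements. If a class of size $168$ occurs, there are at most two classes, since $224=168+56$. Otherwise, fix an element $g$ of order $3$. All such elements are conjugate, so every class contains a point whose components satisfy $\Phi^2(p)=g(p)$. This equation has $21$ solutions, five of which lie on the rational line preserved by $g$. The other $16$ contain at most two points of degree $6$.

\smallskip
\emph{Degree $7$.} If the stabilizer is nontrivial, the seven components are the solutions of an equation $\Phi(p)=g(p)$. They then form a Fano plane, which has collinear triples. So general points have trivial stabilizer, and there are at most $\lfloor1728/168\rfloor=10$ classes.

\smallskip
\emph{Degree $8$.} General points have trivial stabilizer, and $6720=40\cdot168$. To get the bound $38$, it suffices to show that more than $168$ of these $6720$ points are stabilized by an involution.

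Consider the points $[x:y:1]$ with $x^{16}=x+1$ and $y\in\F_{16}\setminus\F_4$. They have degree $8$, and $\Phi^4$ acts on them as the involution above. Suppose that one of them lies on a conic $\alpha x^2+\beta xy+\gamma x+q(y)=0$ defined over $\k$. Applying $\Phi^4$ and subtracting gives $\alpha+\beta y+\gamma=0$. As $y$ has degree $4$, we get $\beta=0$ and $\alpha=\gamma=1$, so that
\[
x^2+x\in\k+\k y+\k y^2.
\]
For fixed $y$, the solutions $x$ of this condition form an additive group of order $16$. The additive map $x\mapsto x^{16}+x$ takes the value $1$ on at most half of this group. So for each of the $12$ values of $y$, at least $8$ of the $16$ roots of $x^{16}=x+1$ give a point on no conic over $\k$. This yields at least $12$ points of degree $8$ for each involution. Different involutions yield different points, since $g$ is determined by $g(p_0)=p_4$. Finally, $21\cdot12>168$.

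\subsection{Points on $X_8$}

\emph{Degree $7$.} The surface has $4^7+1$ points over $\F_{2^7}$, hence $(4^7-4)/7=2340$ points of degree $7$. Five of the $15$ rational planes of $\P^3$ are tangent to $X_8$. The other ten cut out smooth conics, which carry $10\cdot18$ distinct points of degree $7$, none of them general.

The group of order $120$ from Section~\ref{sec:models} acts freely on the general points. Indeed, a stabilizer permutes the components through $\Z/7$, so it fixes each of them. An element exchanging the rulings has all its fixed points on a curve of bidegree $(1,1)$, so it does not occur. An element $A\in\PGL_2(\F_4)$ fixing seven distinct first coordinates is trivial. So there are at most $(2340-180)/120=18$ classes.

\smallskip
\emph{Degree $6$.} Let $(x,y)$ be a component of a general point. It shares no coordinate with $\Phi^2(x,y)=(x^4,y^4)$, so $x,y\in\F_{64}\setminus\F_4$. These $60$ elements are cubic over $\F_4$, so $\PGL_2(\F_4)$ acts on them freely, hence simply transitively. Fix $\theta\in\F_8\setminus\F_2$. By the same argument over $\F_2$, we have $\theta^2=M\theta$ for some $M\in\PGL_2(\F_2)$, necessarily of order $3$.

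Write $(x,y)=(A\theta,\bar B\theta)$ with $A,B\in\PGL_2(\F_4)$. The orbit of $(x,y)$ under $\PGL_2(\F_4)$ is determined by $g=A^{-1}B$. The map $\sigma$ replaces $g$ by $\bar g^{-1}$, and the squaring map $\sigma\Phi$ replaces $g$ by $M^{-1}\bar gM$. Number the five points of $\P^1(\F_4)$ so that $M=(123)$ and conjugation is $(45)$. Then the class of our point is determined by $g\in\Alt_5$ up to inversion and conjugation by $(123)(45)$. The identity corresponds to $(\theta,\theta)$, which has degree $3$.

The $24$ five-cycles form two orbits, because neither $(123)$ nor $(45)$ normalizes a subgroup of order $5$. The other nontrivial elements form six orbits, represented by
\[
(123),\quad(145),\quad(12)(45),\quad(124),\quad(12)(34),\quad(14)(25).
\]
The first three do not give general points. For $g=(123)$, the components $(\theta,\theta^2)$ and $\Phi(\theta,\theta^2)=(\theta^4,\theta^2)$ share a coordinate. The points $(A\theta,A\theta)$ lie on the diagonal, which is a rational plane section, and they give $g=A^{-1}(45)A\cdot(45)$. This is an arbitrary transposition times $(45)$, which accounts for the next two orbits. At most $2+3=5$ classes remain.

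\subsection{Points on $X_5$}

For $n\leq4$, the trace of $\Phi^n$ on the geometric Picard group is the sum of the fifth roots of unity. So $|X_5(\F_{2^n})|=4^n+1$ by the trace formula, and there are $6$, $20$ and $60$ points of degree $2$, $3$ and $4$.

If $\sigma$ stabilizes such a point, it fixes each component. Now $\sigma$ fixes no point on a line, because it permutes the lines in orbits of size $5$ and at most two lines pass through a point. Its fixed points are therefore the two points $(\omega,\omega)$ with $\omega^2=\omega+1$, which form one point of degree $2$. Thus $\langle\sigma\rangle$ has $2$, $4$ and $12$ orbits on the points of degree $2$, $3$ and $4$.

\subsection{Points on $X_6$}\label{sec:X6}

Points on the hexagon have degree divisible by $6$, so we work in $T$. In the endomorphism ring of $T$ we have $\sigma^2-\sigma+1=0$ and $\Phi=2\sigma$. Hence $T_n=\ker(\Phi^n-1)$ has order $|(2\zeta)^n-1|^2$, where $\zeta$ is a complex primitive sixth root of unity:
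\[
|T_1|=3,\qquad|T_2|=3\cdot7,\qquad|T_4|=3\cdot7\cdot13,\qquad|T_5|=3\cdot331.
\]
Translations by $T_1=\{(\omega,\omega,\omega)\mid\omega^3=1\}$ are automorphisms of $X_6$. So it suffices to count components modulo $T_1$, $\sigma$ and $\Phi$.

\smallskip
\emph{Degree $5$.} We have $T_5=T_1\times\Z/331$, and $331$ is prime. On $\Z/331$, the maps $\sigma$ and $\Phi$ are scalars of order $6$ and $5$. This gives at most $330/30=11$ classes.

\smallskip
\emph{Degree $4$.} We have $T_4=T_1\times\Z/7\times\Z/13$, and the points of degree $4$ are those with nonzero last entry. On $\Z/13$, the scalars $\sigma$ and $\Phi$ have order $6$ and $4$, so we may make the last entry equal to $1$. The map $\sigma^3\Phi^2$ acts as $1$ on $\Z/13$ and as $-1$ on $\Z/7$. This leaves at most $4$ classes.

\smallskip
\emph{Degree $3$.} As $\Phi^3=-8$, the coordinates of a component $p_0=(x,y,z)$ are ninth roots of unity. We claim that, for a general point, one of them is a cube root of unity. If not, $xyz=1$ forces $x^3=y^3=z^3=\omega$ for a primitive cube root of unity $\omega$. The first coordinates of $p_0,p_1,p_2$ are
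\[
x,\qquad y^{-2}=\omega^{-1}y,\qquad z^4=\omega z.
\]
They are distinct, because the fibers of the first projection have anticanonical degree $2$. So they are the three cube roots of $\omega$, whose product is $\omega$. But their product is $xyz=1$, which proves the claim.

Using the cyclic permutation $\sigma^2$ and a translation, we may therefore assume
\begin{equation}\label{eq:normal}
p_0=(1,y,y^{-1}),\qquad y^9=1,\quad y\neq1.
\end{equation}
The squaring map $\sigma^{-1}\Phi$ has two orbits on these $y$, so there are at most two classes. This completes the proof of Proposition~\ref{prop:count}.\qed

\section{Links and involutions}\label{sec:maps}

It remains to treat the links in (4), (5) and (6) of Theorem~\ref{thm:sarkisov}. For such a link $\chi\colon X\rat X'$, let $Z$ be its resolution, and let $E$ and $E'$ be the exceptional divisors of $Z\to X$ and $Z\to X'$. They span the cone of curves of $Z$. By Remark~\ref{rem:points}, $Z$ has a rational point $o$, and $o\notin E\cup E'$. Let $W\to Z$ be the blow-up of $o$, with exceptional curve $e$.

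\subsection{Links with a resolution of degree at least $4$}

\begin{lemma}\label{lem:large}
The links $\P^2\link33\P^2$, $X_8\link44X_8$ and $X_6\link22X_6$ are negligible.
\end{lemma}

\begin{proof}
The first is a quadratic map. If $L,L'$ are the two classes of lines, then $(L-e)\cdot(L'-e)=1$, and Lemma~\ref{lem:pencils} applies.

In the other two cases $Z$ has degree $4$. A $\k$-irreducible curve $D$ other than $E$ and $E'$ meets both nonnegatively. It is therefore a combination of them with positive coefficients, and $D^2>0$. If $o$ were on a line, the orbit of this line would be one line or two incident lines, with $D^2\leq0$. So $o$ is on no line, and $W$ is del Pezzo.

Let $X\rat Y$ be the link centered at the image of $o$, so that $Y=\P^2$ or $Y=X_8$. Since $W$ has no curve of self-intersection less than $-1$, the curves contracted by this link avoid the center of $\chi$. Hence $W$ dominates the blow-up $C$ of $Y$ at the image of that center. The surface $C$ is del Pezzo, so it is $C_5$ or $C_6$, and $X\rat Y\rat C$ is negligible. By \eqref{eq:systems}, the fiber class $2L-E$ or $h-E$ of $C$ equals
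\[
-K_X-2e-E=-K_W-e.
\]
Starting from $X'$, we obtain in the same way a negligible map $X'\rat C'$, where $C'$ has the same fiber class $-K_W-e$. So the induced map $C\rat C'$ sends fibers to fibers, and it is negligible by Proposition~\ref{prop:conic}.
\end{proof}

\subsection{Links with a resolution of degree at most $3$}

We say that $\chi$ \emph{comes from an involution} if $\phi'\chi\phi^{-1}$ is an involution for some standard markings $\phi$ of $X$ and $\phi'$ of $X'$.

\begin{lemma}\label{lem:25}
Every link $X_5\link25X_8$ comes from an involution.
\end{lemma}

\begin{proof}
Here $Z$ is a cubic surface and $E$ consists of two lines. Any other line $\ell$ maps to a curve on $X_5$ of anticanonical degree $1+E\cdot\ell\leq3$. The class of this curve is not a multiple of $K_{X_5}$, so it has five conjugates. Hence $\ell$ has at least five conjugates, and cannot contain the rational point $o$. So $W$ is a del Pezzo surface of degree $2$.

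On $X_8$, the two components of $E$ are the curves of bidegree $(1,2)$ and $(2,1)$ through the five blown-up points. So $E=3h-2E'$ and $-K_Z=2h-E'$, whence $h=-2K_Z-E$. By \eqref{eq:systems}, the standard markings of $X_5$ and $X_8$ centered at the images of $o$ are given on $W$ by
\[
L=-K_Z+E-2e\qquad\text{and}\qquad L'=-2K_Z-E-e.
\]
Since $L+L'=-3K_W$ and $L-L'\in K_W^\perp$, the Geiser involution of $W$ exchanges $L$ and $L'$. So, up to a linear map, the second marking is the first one composed with this involution.
\end{proof}

\begin{lemma}\label{lem:eckardt}
The cubic surface resolving a link $X_6\link33X_6$ or $\P^2\link66\P^2$ has a rational Eckardt point, that is, a rational point lying on three lines.
\end{lemma}

\begin{proof}
For $X_6$, take the center in the form \eqref{eq:normal}. Each of the three fibers $x=1$, $y=1$, $z=1$ contains exactly one of its components. Their strict transforms are three lines through the rational point $(1,1,1)$.

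For $\P^2$, it suffices to show that the three conjugate lines $p_jp_{j+3}$ are concurrent, since their common point is then rational. Suppose not. Choose conjugate linear forms $x_0,x_1,x_2$ over $\F_8$ defining them, and use these as coordinates, with indices modulo $3$. Then $x_j(p_j)=0$. The ratio $r_j=(x_{j+1}/x_{j+2})(p_j)$ lies in $\F_{64}^*$, as no three components are collinear. Moreover $r_{j+1}=r_j^2$, so
\[
r_0r_1\cdots r_5=r_0^{63}=1.
\]
This is Carnot's condition for the six points to lie on a conic. Explicitly, it allows us to choose nonzero $c_0,c_1,c_2$ with $c_{j+2}=r_jr_{j+3}c_{j+1}$, and then
\[
\sum_{j=0}^2\bigl(c_jx_j^2+c_{j+1}(r_j+r_{j+3})x_{j+1}x_{j+2}\bigr)
\]
vanishes at $p_0,\dots,p_5$. This is impossible for a general point.
\end{proof}

\begin{proposition}\label{prop:involution}
Every link in Theorem~\ref{thm:sarkisov}\,{\rm(6)} comes from an involution.
\end{proposition}

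\begin{proof}
It suffices to find an involution $\iota\in\Aut_\k(Z)$ with $\iota(E)\neq E$. Such an involution exchanges the two extremal contractions, so $\chi$ is the birational involution that $\iota$ induces on $X$, followed by an isomorphism. If $K_Z^2\leq2$, we take the Geiser or Bertini involution.

If $K_Z^2=3$, put the point of Lemma~\ref{lem:eckardt} at $[0:0:0:1]$, with tangent plane $x=0$. The equation of $Z$ is $xw^2+qw+c=0$, with forms $q,c\in\k[x,y,z]$ of degree $2$ and $3$. The three lines give three distinct zeros of $q(0,y,z)$, so $q=x\lambda$ for a linear form $\lambda$. We have $\lambda\neq0$: otherwise a common zero of $\partial c/\partial y$ and $\partial c/\partial z$, with $w^2=\partial c/\partial x$, would be a singular point of $Z$ by Euler's identity. Thus
\[
\iota\colon[x:y:z:w]\mapsto[x:y:z:w+\lambda]
\]
is an involution of $Z$.

As $\iota$ fixes the plane $\lambda=0$ pointwise, every line meets its image. The divisor $E$ consists of at least three disjoint lines, so if $\iota$ preserved $E$, it would preserve each of them. But an invariant line lies in the plane $\lambda=0$ or passes through $[0:0:0:1]$, and among three such lines two must meet.
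\end{proof}

\subsection{Generating the Cremona group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count}, the centers of the links in (5) and (6) of Theorem~\ref{thm:sarkisov} fall into at most $108$ classes. Choose one link $\chi_j$ for each class. By Lemma~\ref{lem:25} and Proposition~\ref{prop:involution}, it comes from an involution $\iota_j\in\Bir_\k(\P^2)$. Any link $\chi$ in (5) or (6) differs from some $\chi_j$ by isomorphisms of the source and target. So by Lemma~\ref{lem:standard} we have $\phi'\chi\phi^{-1}\in H\iota_jH$ for all standard markings $\phi,\phi'$. The links in (1)--(4) are negligible, by the end of Section~\ref{sec:prelim}, Proposition~\ref{prop:conic} and Lemma~\ref{lem:large}.

Now factorize an element of $\Bir_\k(\P^2)$ by Theorem~\ref{thm:sarkisov}, and choose a standard marking of each intermediate Mori fiber space. This writes the element as a product of elements of $H$ and of the $\iota_j$, which proves the first assertion.

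For the second, we check that $H$ is generated by involutions. The group $\Aut_\k(\P^2)=\SL_3(\F_2)$ is generated by transvections, which have order $2$. For a field $K$ of characteristic $2$, the group $\PGL_2(K)$ is generated by the involutions $x\mapsto\mu/x$ and $x\mapsto x+\mu$ with $\mu\in K^*$, and this applies to both factors of $J_1$. Finally, each $\chi_{i,[u:v]}$ has square the identity by \eqref{eq:chi}.
\end{proof}

\end{document}
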